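\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Fair prime number races with many contestants]{Multiplicative energy, and the classification of fair prime number races with many contestants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming GRH and LI, we determine the sets of $n$ reduced residue classes modulo $q$ for which every ordering in the prime number race has logarithmic density $\sim 1/n!$. The criterion is necessary and sufficient on the whole range $2\le n\le\varphi(q)$. A second criterion determines when almost every ordering has density $\sim 1/n!$.

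Harper and Lamzouri proved that all races with $n=o(\log q/(\log\log q)^4)$ are fair in the first sense. We show that almost all races are fair exactly when $n=o(\sqrt{\varphi(q)/\log q})$. For prime $q$, fair races exist exactly when $n=o(q^{1/2}(\log q)^{1/4})$, and almost all ordered $n$-tuples have density $\sim1/n!$ exactly when $n=o(q^{1/2}\log q)$. The proofs rest on two normal approximation theorems in high dimension, whose errors are governed by the multiplicative energy of the contestants.
\end{abstract}

\maketitle

\section{Introduction}

The study of prime number races goes back to Chebyshev, who remarked that the class $3 \bmod 4$ tends to contain more primes than the class $1\bmod 4$. In the general race of Shanks and R\'enyi one takes distinct reduced residues $a_1,\dots,a_n$ modulo $q$, and asks how often
\begin{equation}\label{order}
\pi(x;q,a_1)>\pi(x;q,a_2)>\dots>\pi(x;q,a_n),
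\end{equation}
where $\pi(x;q,a)$ counts the primes up to $x$ in the class $a$. The usual hypotheses in this subject are the Generalized Riemann Hypothesis GRH, and the hypothesis LI that the nonnegative ordinates of the nontrivial zeros of primitive Dirichlet $L$-functions satisfy no nontrivial rational linear relation. Under them, Rubinstein and Sarnak \cite{RS} proved that the set of $x$ satisfying \eqref{order} has a positive logarithmic density $\delta(q;a_1,\dots,a_n)$, which tends to $1/n!$ if $n$ is fixed and $q\to\infty$.

Feuerverger and Martin \cite{FeM} asked what happens when $n$ grows with $q$. Lamzouri \cite{La1} obtained the asymptotic $1/n!$ for $n=o(\sqrt{\log q})$, and Harper and Lamzouri \cite[Theorem 1.2]{HL} proved that
\begin{equation}\label{HL}
\delta(q;a_1,\dots,a_n)=\frac1{n!}\left(1+O\left(\frac{n(\log n)^4}{\log q}\right)\right)\qquad\text{for } n\le\frac{\log q}{(\log\log q)^4}.
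\end{equation}
They also found tuples for which the asymptotic fails when $n\ge\varphi(q)^{\eps}$. Ford, Harper and Lamzouri \cite{FHL} later found such tuples whenever $n/\log q\to\infty$.

These results describe the worst choice of contestants. The examples in \cite{FHL} are built from pairs $\{a,-a\}$, and they leave open what happens in a given race, or a typical one, with more than $\log q$ contestants. This suggests two questions.
\begin{itemize}
\item[Q1.] For which sets $A$ of $n$ reduced residues do all orderings have density $\sim1/n!$?
\item[Q2.] For which sets $A$ do almost all orderings have density $\sim 1/n!$?
\end{itemize}
We shall answer both, with no restriction on $n$. Letting $(a_1,\dots,a_n)$ run over the orderings of $A$, put
$$D_\infty(A):=\max\big|n!\,\delta(q;a_1,\dots,a_n)-1\big|,\qquad D_1(A):=\sum\Big|\delta(q;a_1,\dots,a_n)-\frac1{n!}\Big|.$$
We call a sequence of races with $q\to\infty$ \emph{fair} if $D_\infty(A)\to0$, and \emph{fair on average} if $D_1(A)\to0$.

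Throughout the paper we write
$$G:=(\mathbb Z/q\mathbb Z)^\times,\qquad N:=\varphi(q),\qquad L:=\log q,$$
and $A\subseteq G$ has $n\ge2$ elements. The answers involve three features of $A$. The first is responsible for Chebyshev's bias. Let $\rho$ be the index of the squares in $G$, and let $s$ be the number of squares in $A$ or the number of non-squares in $A$, whichever is smaller.

The second is the matrix of covariances. With $\gamma_\chi$ running over the ordinates of all nontrivial zeros of the $L$-function of $\chi \bmod q$, set
$$b(\chi):=\sum_{\gamma_\chi}\frac1{\frac14+\gamma_\chi^2},\qquad B(g):=\sum_{\chi\ne\chi_0}b(\chi)\chi(g).$$
(Lemma \ref{cov} recalls an arithmetic formula for $B(g)$.) Let $\overline B$ be the mean of $B(a/b)$ over distinct $a,b\in A$, and let $P$ be the orthogonal projection of $\R^A$ onto $H:=\{x:\sum_ax_a=0\}$. Define
$$M_A:=P\,\Big(\one_{a\ne b}\big(B(a/b)-\overline B\big)\Big)_{a,b\in A}\,P .$$

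The third is the set of solutions of $ab=cd$ with $a,b,c,d\in A$. Their number is the multiplicative energy $E(A)$. Finally, we measure vectors in $\R^A$ by the Orlicz norm
$$\|x\|_*:=\inf\Big\{t>0:\frac1n\sum_{a\in A}e^{x_a^2/t^2}\le2\Big\}.$$

\begin{thm}\label{All}
Assume GRH and LI. Let $\alpha(A):=\alpha_1+\alpha_2+\alpha_4$, where
$$\alpha_1:=\frac{\rho s\sqrt{\log(n/s)}}{\sqrt{NL}},\quad \alpha_2:=\max_{\|x\|_*\le1}\frac{|x\cdot M_Ax|}{NL},\quad \alpha_4:=\max_{\|x\|_*\le1}\frac1{NL}\sum_{ab=cd}x_ax_bx_cx_d,$$
and $\alpha_1:=0$ if $s=0$. Then for all large $q$ and all $A\subseteq G$ with $|A|\ge 2$,
$$\min\{1,D_\infty(A)\}\ll\min\{1,\alpha(A)\}\ll D_\infty(A)+\frac1{\log q}.$$
In particular, a sequence of races is fair if and only if $\alpha(A)\to0$.
\end{thm}

\begin{thm}\label{AlmostAll}
Assume GRH and LI. Let $\beta(A):=\beta_1+\beta_2+\beta_4$, where
$$\beta_1:=\frac{\rho\sqrt s}{\sqrt{NL}},\qquad\beta_2:=\frac{\|M_A\|_{\HS}}{NL},\qquad\beta_4:=\frac{\sqrt{E(A)}}{NL},$$
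and $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm. Then for all large $q$ and all $A\subseteq G$ with $|A|\ge2$,
$$D_1(A)\ll\min\{1,\beta(A)\}\ll D_1(A)+\frac1{\log q}.$$
In particular, a sequence of races is fair on average if and only if $\beta(A)\to0$.
\end{thm}

One recovers \eqref{HL} from Theorem \ref{All} and Correlation Estimate 1 of \cite{HL}. That estimate bounds the sum of $|B(a/b)|$ over distinct $a\in S$ and $b\in T$ by $O(N\sqrt{|S||T|}\log^2(2n))$, for any $S,T\subseteq A$. Applying it to the sets $\{a:k-1\le|x_a|<k\}$ gives $\alpha(A)\ll n\log^2(2n)/\log q$ when $n\le\log q$.

For most contestants, the asymptotic in \eqref{HL} turns out to persist until $n$ is about $\sqrt q$.

\begin{thm}\label{Typical}
Assume GRH and LI. Let $q\to\infty$ and $2\le n=n(q)\le\varphi(q)$. Choose an $n$-tuple $(a_1,\dots,a_n)$ of distinct reduced residues uniformly at random, and let $A=\{a_1,\dots,a_n\}$.
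\begin{enumerate}
\item We have $D_\infty(A)\to0$ in probability if and only if $n=o\big(\sqrt{\varphi(q)/\log q}\big)$.
\item We have $n!\,\delta(q;a_1,\dots,a_n)\to1$ in probability if and only if
$$n=o\bigg(\frac{\sqrt{\varphi(q)}\log q}{\sigma_q}\bigg),\qquad\text{where }\ \sigma_q^2:=1+\sum_{p\mid q}\frac{(\log p)^2}p.$$
\end{enumerate}
\end{thm}

Our last result concerns the best choice of contestants.

\begin{thm}\label{Largest}
Assume GRH and LI. Every fair sequence of races satisfies
\begin{equation}\label{maxsize}
n=o\big(\varphi(q)^{1/2}(\log q)^{1/4}\big).
\end{equation}
Conversely, if $q\to\infty$ through primes and $n=n(q)\ge 2$ satisfies \eqref{maxsize}, then there is a fair sequence of races with $n$ contestants.
\end{thm}

The obstruction in \eqref{maxsize} is the energy. The proof gives sets of size $\lfloor q^{1/2}(\log q)^{1/4}\rfloor$ with $\alpha_1=0$ and $\alpha_2\to0$. These races are unfair although their means and covariances are harmless, so their bias cannot be seen in a Gaussian model.

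We do not settle two related extremal problems. For composite $q$, Theorems \ref{Typical} and \ref{Largest} locate the largest fair race only to within a factor $(\log q)^{3/4}$. Also, Theorem \ref{AlmostAll} shows that fairness on average forces $n=o(N^{3/4}L^{1/2})$, and we do not know whether this is sharp.

\vspace{12pt}
Let us describe the proofs. By \cite{RS}, each density is the probability of an ordering of the coordinates of a random vector $X$. The subscripts $1,2,4$ above refer to the cumulants of $X$; the third cumulant vanishes. For fixed $n$, the corresponding terms already appear in Lamzouri's expansion of the characteristic function \cite[Proposition 3.3]{La2}.

For Theorem \ref{All} we prove a local limit theorem with a relative error, valid at every point. The sign of the fourth cumulant is what makes a uniform statement possible. For the lower bound we must rule out cancellation between the three cumulants, and we do so by averaging over a one-parameter family of random orderings.

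For Theorem \ref{AlmostAll} we show that $X$ is within Hellinger distance $O(\beta_4)$ of a Gaussian vector. As in \cite{FHL} we use Lindeberg's replacement method. Here the zeros are replaced in blocks, from high to low, so that each block is smoothed by a larger Gaussian coming from the zeros above it. A $\chi^2$ comparison in the presence of a large Gaussian summand was used by Zhai \cite{Zh}, and the Hermite formula for the $\chi^2$ distance is classical (see \cite{BCG}). For the lower bound we detect each cumulant by a polynomial and show, in the spirit of the theory of rank tests \cite{HS}, that the polynomial is nearly a function of the ordering alone.

Sections \ref{secmodel} and \ref{seccov} describe the vector $X$ and its cumulants, and section \ref{sectools} collects probabilistic lemmas. The four theorems are proved in sections \ref{secAll} to \ref{secLargest}.

Implied constants, and the positive constants $c,C$, are absolute unless indicated, and $q$ is always large. We write $\eps_n$ for any quantity that tends to $0$ as $n\to\infty$, uniformly in everything else. The Euclidean norm is $|x|$, and the product $z\cdot w=\sum z_aw_a$ is bilinear, even for complex vectors. We let $Z$ be a standard Gaussian vector in $H$, with density $\phi_H$. We shall use freely that
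\begin{gather*}
\|Px\|_*\le2\|x\|_*,\qquad \max_a|x_a|\le\sqrt{\log(2n)}\,\|x\|_*,\\
\frac1n\sum_a|x_a|^k\ll_k\|x\|_*^k,\qquad\|\one_U\|_*^{-2}=\log\Big(1+\frac n{|U|}\Big).
\end{gather*}

\section{The random vector attached to a prime race}\label{secmodel}

We assume GRH and LI from now on. Let $j$ index the pairs $(\chi_j,\gamma_j)$, where $\chi_j\ne\chi_0$ is a character modulo $q$ and $\gamma_j>0$ is the ordinate of one of its zeros. Let the $U_j$ be independent and uniform on the unit circle, and put
$$X(q,a):=1-\rho\one_{a\text{ is a square}}+\sum_j\frac{2\re(\chi_j(a)U_j)}{\sqrt{\frac14+\gamma_j^2}}.$$
By \cite{RS} (see also \cite[Section 2]{HL}),
$$\delta(q;a_1,\dots,a_n)=\p\big(X(q,a_1)>\dots>X(q,a_n)\big).$$
Ties have probability zero. Summing over the orderings of $A$ that extend a given ordering of a subset therefore gives
\begin{equation}\label{mono}
D_\infty(A')\le D_\infty(A),\qquad D_1(A')\le D_1(A)\qquad(A'\subseteq A).
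\end{equation}
The covariance of $X(q,a)$ and $X(q,b)$ is $B(a/b)$. By \cite[Lemma 3.1 and Corollary 5.4]{La2},
\begin{equation}\label{Bsize}
B(1)\sim NL,\qquad B(g)\ll N\quad(g\ne1).
\end{equation}

Put $V:=B(1)-\overline B\sim NL$. Applying $P$ does not change an ordering, so we work with the $H$-valued vector
$$X:=V^{-1/2}P\big(X(q,a)\big)_{a\in A}=\mu+\sum_j2c_j\re(U_je_{\chi_j}),$$
where $\mu:=\E X$ and
$$e_\chi:=N^{-1/2}P(\chi(a))_{a\in A},\qquad c_j^2:=\frac N{V(\frac14+\gamma_j^2)}\asymp\frac1{L(1+\gamma_j)^2}.$$
Since $\sum_{a\ne b}x_ax_b=-|x|^2$ on $H$, the covariance operator of $X$ on $H$ is $I+R$, where $R:=M_A/V$. The choice of $\overline B$ gives $\operatorname{tr}R=0$. Thus $M_A$ is the traceless part of the quadratic form $\var(\sum x_aX(q,a))$ on $H$.

For $z\in\C^A$ let $\hat z(\chi):=N^{-1/2}\sum_az_a\chi(a)$, so that
\begin{equation}\label{pars}
\sum_\chi|\hat z(\chi)|^2=|z|^2,\qquad|\hat z(\chi)|^2\le\frac nN|z|^2 .
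\end{equation}
Let $\I(u):=\sum_{k\ge0}u^k/k!^2$ and $\Phi(u):=e^{-u}\I(u)$. For $|u|\le1/2$ we have $\Phi(u)\ne0$ and $\log\Phi(u)=-u^2/4+O(|u|^3)$. For $z\in H+iH$, put $u_j:=c_j^2\hat z(\chi_j)\hat z(\overline{\chi_j})$. Then independence gives
\begin{equation}\label{mgf}
\E e^{z\cdot X}=e^{\mu\cdot z}\prod_j\I(u_j)=\exp\Big(\frac{z\cdot z}2+\mu\cdot z+\frac{z\cdot Rz}2\Big)\prod_j\Phi(u_j).
\end{equation}
The quartic term of its logarithm is
$$Q(z):=-\frac14\sum_ju_j^2=-\sum_\chi\kappa_\chi\hat z(\chi)^2\hat z(\overline\chi)^2,\qquad\kappa_\chi:=\frac18\Big(\sum_{\chi_j=\chi}c_j^4+\sum_{\chi_j=\overline\chi}c_j^4\Big).$$

\begin{lem}\label{zeros}
Let $T\ge1$. For each $\chi$ there are $O(T\log(qT))$ indices $j$ with $\chi_j=\chi$ and $\gamma_j\le T$. Moreover
$$\sum_{\chi_j=\chi}c_j^2\ll1,\qquad\kappa_\chi\ll\frac1L,\qquad\sum_\chi\kappa_\chi\gg\frac NL.$$
If $n\le q^{9/10}$, then for all $y\in H$ we have
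\begin{equation}\label{tail}
\sum_{\gamma_j>T}c_j^2|\hat y(\chi_j)|^2\gg\frac{\log(qT)}{LT}|y|^2 .
\end{equation}
\end{lem}

\begin{proof}
If $\chi\neq\chi_0$ has conductor $q^*$ and $T\ge 2$, the number of zeros with $|\gamma_\chi|\le T$ is $\frac T\pi\log\frac{q^*T}{2\pi e}+O(\log(q^*T))$, by \cite[Chapter 16]{Da}. This gives the upper bounds. It also gives $\gg T\log(qT)$ zeros with $T<|\gamma_\chi|\le CT$ when $q^*>q^{1/100}$. At most $q^{1/50}$ characters have smaller conductor, and if $n\le q^{9/10}$ they contribute $o(|y|^2)$ to $\sum|\hat y(\chi)|^2$, by \eqref{pars}. The lower bounds follow, since the negative ordinates for $\chi$ correspond to the positive ones for $\overline\chi$, and $|\hat y(\chi)|=|\hat y(\overline\chi)|$.
\end{proof}

The trivial solutions, the Cauchy--Schwarz inequality and the choice of a constant vector $x$ give, respectively,
\begin{equation}\label{energy}
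E(A)\ge n^2,\qquad E(A)\ge n^4/N,\qquad\alpha_4\gg E(A)/(NL).
\end{equation}
In particular, \eqref{tail} is available whenever $\alpha_4\le1$ or $\beta_4\le1$.

\begin{lem}\label{bessel}
Let $v,w\in\C$ and $u=(v+iw)(\overline v+i\overline w)$. Then $|\I(u)|\le e^{|v|^2}$ and $|\Phi(u)|\le e^{C|w|^4}$. If $|w|$ is sufficiently small, then $|\I(u)|\le e^{|v|^2-|w|^2/2}$.
\end{lem}

\begin{proof}
We have $\re u=|v|^2-|w|^2$ and $|\operatorname{Im}u|\le2|v||w|$. Also $\I(u)=\E e^{2\re(Uv)+2i\re(Uw)}$ with $U$ uniform on the circle. Hence $|\I(u)|\le\I(|v|^2)\le e^{|v|^2}$, and
\begin{equation}\label{crude}
|\Phi(u)|\le\Phi(|v|^2)e^{|w|^2}.
\end{equation}
Next, $\re u^2\ge|v|^4-6|v|^2|w|^2\ge\frac12|v|^4-18|w|^4$. So the expansion of $\log\Phi$ proves the second bound when $|v|,|w|\le c$, for a small $c$. Since $\Phi<1$ on $(0,\infty)$ and $\Phi(t)\to0$ as $t\to\infty$, there is $0<c'\le c^2$ with $\Phi(|v|^2)\le e^{-c'}$ for $|v|\ge c$. Then \eqref{crude} gives $|\Phi(u)|\le1$ if $|v|\ge c$ and $|w|^2\le c'$, and it gives $|\Phi(u)|\le e^{|w|^4/c'}$ if $|w|^2\ge c'$. This proves the second bound in all cases, and the third follows from it.
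\end{proof}

\section{The covariances, and the quantities $\alpha$ and $\beta$}\label{seccov}

\subsection{The size of the covariances}
For $g\in G\setminus\{1\}$, let $\langle g\rangle$ be its least positive residue, and let $m_g:=q/(q,g-1)$. If $p^\nu\parallel q$, let $\ell_p(g)$ be the least $\ell\ge1$ with $p^\ell\equiv g\bmod q/p^\nu$, or $\infty$ if there is none. Following Fiorilli and Martin \cite{FiM}, put
$$\Delta(g):=\one_{g=-1}\log2+\frac{\Lambda(m_g)}{\varphi(m_g)}+\sum_\pm\bigg(\frac{\Lambda(\langle g^{\pm1}\rangle)}{\langle g^{\pm1}\rangle}+\sum_{p^\nu\parallel q}\frac{\log p}{\varphi(p^\nu)p^{\ell_p(g^{\pm1})}}\bigg).$$

\begin{lem}\label{cov}
For $g\ne1$ we have $B(g)=-N\Delta(g)+O(L^2)$. Moreover
$$\sum_{g\ne1}|B(g)|\ll NL,\qquad\sum_{g\ne1}B(g)^2\asymp N^2\sigma_q^2 .$$
\end{lem}

\begin{proof}
The bound for $\sum|B(g)|$ is contained in \cite[Theorem 5]{La2}. Theorems 1.4 and 1.7 of \cite{FiM} evaluate $2B(1)-2B(g)$, and give $B(g)=C_q-N\Delta(g)+O(L^2)$ with $C_q$ independent of $g$. At most $\varphi(p^k)$ elements $g$ have $m_g=p^k$, and at most $\varphi(p^\nu)$ have a given finite value of $\ell_p(g)$. Thus $\sum_g\Delta(g)\ll L$, and averaging over $g$ shows that $C_q\ll L^2$.

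The same counts give $\sum_g\Delta(g)^2\ll\sigma_q^2$, because the term indexed by $p$ in the last sum has $\ell^2$ norm $O(p^{-3/2}\log p)$. For the matching lower bound, use $g=-1$ and the fact that at least $p-2$ elements have $m_g=p$ when $p\mid q$.
\end{proof}

\subsection{Interpretation in terms of cumulants}
For $z\in\C^A$ define $S(z):=L^{-1}\sum_\chi|\hat z(\chi)|^4$. Then $S^{1/4}$ is a norm, and orthogonality gives $S(x)\le\alpha_4\|x\|_*^4$ for real $x$. By Lemma \ref{zeros} and H\"older's inequality,
\begin{equation}\label{Qdiff}
Q(z+w)-Q(z)\ll S(z)^{3/4}S(w)^{1/4}+S(w).
\end{equation}

\begin{lem}\label{cumulants}
We have $|\mu|\asymp\beta_1$ and $\|R\|_{\HS}\asymp\beta_2$. With maxima over those $x\in H$ for which $\|x\|_*\le1$, we have
$$\max|\mu\cdot x|\asymp\alpha_1,\qquad\max|x\cdot Rx|\asymp\alpha_2,\qquad\max|Q(x)|\ll\alpha_4 .$$
If $n$ is large then also $\max|Q(x)|\gg\alpha_4$.
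\end{lem}

\begin{proof}
We have $\mu=\pm\rho V^{-1/2}P\one_U$ for a set $U$ of size $s\le n/2$. Jensen's inequality gives $|\sum_{a\in U}x_a|\le s\sqrt{\log(2n/s)}$, and a multiple of $P\one_U$ attains this up to a constant. This proves the claims about $\mu$. Those about $R$ follow from $R=PRP$, and $Q(x)\ll S(x)$.

For the last claim, take $x\in\R^A$ with $\|x\|_*\le1$ and $S(x)=\alpha_4$. Consider the seminorm $[z]:=(\sum\kappa_\chi|\hat z(\chi)|^4)^{1/4}$, and let $\psi$ be a uniformly random character. The pointwise product $x\psi$ satisfies
$$\E[x\psi]^4=\frac1N\sum_\chi\kappa_\chi\cdot\sum_\chi|\hat x(\chi)|^4\gg\alpha_4 .$$
Write $P(x\psi)=x\psi-m\one_A$. Then $|m|\le1$ and $\E|m|^2=|x|^2/n^2\le1/n$, while $[\one_A]^4\ll\alpha_4$. So for large $n$ some $\psi$ has $[P(x\psi)]^4\gg\alpha_4$. Half of the real part, or half of the imaginary part, of $P(x\psi)$ is the required vector.
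\end{proof}

\subsection{Removing contestants}
The next lemma reduces our lower bounds to the case where the bias is small.

\begin{lem}\label{reduce}
Let $(\omega,D)$ be either $(\alpha,D_\infty)$ or $(\beta,D_1)$. Suppose there are absolute constants $n_0,c_0>0$ such that $\omega(A)\ll D(A)+1/L$ whenever $n\ge n_0$ and $\omega(A)\le c_0$. Then $\min\{1,\omega(A)\}\ll D(A)+1/L$ for all $A$.
\end{lem}

\begin{proof}
We first show that for large $n$,
\begin{equation}\label{delete}
\omega(A)\le C\max_{a\in A}\omega(A\setminus\{a\}).
\end{equation}
It suffices to treat each term of $\omega$ separately. For $\alpha_1$ and $\beta_1$, remove a square or a non-square, whichever kind is more numerous. For $\alpha_4$ (where we may take $x\ge0$) and $\beta_4$, remove a random element; each quadruple survives with probability at least $1-4/n$.

Now write $M=M_A$, and let $v_a$ be the unit vector in the direction $P\one_{\{a\}}$. The analogue of $H$ for $A\setminus\{a\}$ is $H\cap v_a^\perp$. Taking traceless parts, on this space we have
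$$y\cdot M_{A\setminus\{a\}}y=y\cdot My+\frac{v_a\cdot Mv_a}{n-2}|y|^2 .$$
Hence $\|M_{A\setminus\{a\}}\|_{\HS}^2\ge\|M\|_{\HS}^2-2|Mv_a|^2$. The right side has average $(1-\frac2{n-1})\|M\|_{\HS}^2$, which deals with $\beta_2$.

Let $m:=NL\alpha_2$. Attaching random signs to the coordinates of a vector $y$ shows that $|\sum M_{aa}y_a^2|\le m\|y\|_*^2$, and so $\sum|M_{aa}|y_a^2\le2m\|y\|_*^2$. Choose $x\in H$ with $\|x\|_*\le2$ and $|x\cdot Mx|=m$, and put $x^{(a)}:=x-(x\cdot v_a)v_a$. Then $\|x^{(a)}\|_*\ll1$, and expanding gives
$$\frac1n\sum_ax^{(a)}\cdot M_{A\setminus\{a\}}x^{(a)}=\Big(1-\frac2{n-1}\Big)x\cdot Mx+O\Big(\frac1n\sum_a|M_{aa}|(1+x_a^2)\Big).$$
The error is $O(m/n)$, which deals with $\alpha_2$ and proves \eqref{delete}.

If $n$ is bounded then $\omega(A)\ll1/L$ by \eqref{Bsize}, since $\rho=q^{o(1)}$. It remains to consider $\omega(A)>c_0$. Take a minimal $A'\subseteq A$ with $\omega(A')>c_0/C$. Then $|A'|$ is large, since $q$ is, and \eqref{delete} gives $\omega(A')\le c_0$. The hypothesis and \eqref{mono} now give $D(A)\ge D(A')\gg1$.
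\end{proof}

\section{Probabilistic tools}\label{sectools}

\subsection{Recovering a vector from its ordering}
Let $\phi$ be the standard normal density and $\Psi(t):=\int_t^\infty\phi$. Define $\xi_1>\dots>\xi_n$ by $\Psi(\xi_i)=i/(n+1)$. If $y\in\R^A$ has distinct coordinates, let $y^\#$ be obtained by replacing its $i$-th largest coordinate by $\xi_i$, for every $i$. Then $y^\#\in H$ depends only on the ordering of $y$. Also $\|y^\#\|_*\ll1$, because $\Psi(t)\le e^{-t^2/2}$ for $t\ge0$.

\begin{lem}\label{orderstat}
Let $Y=(Y_a)_{a\in A}$ have independent coordinates, with densities whose average is $\phi$. Then
$$\E e^{\|Y\|_*^2/6}\le4,\qquad\E\|PY-Y^\#\|_*^4\le\eps_n .$$
Both bounds also hold with $Z$ in place of $Y$.
\end{lem}

\begin{proof}
Jensen's inequality gives $2^{\|Y\|_*^2/4}\le2+\frac1n\sum e^{Y_a^2/4}$. The right side has mean at most $2+\sqrt2$, for $Z$ as well as for $Y$. This proves the first bound.

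Fix $0<\eps<1$, let $i\le(n+1)/2$, and put $t_\pm:=\xi_i\pm\eps(1+\xi_i)$. The number of coordinates exceeding $t_\pm$ is a sum of independent indicators, with mean $n\Psi(t_\pm)$. Since $\phi(t)/\Psi(t)\gg2+t$ for $t\ge-1$, for large $n$ we have
$$n\Psi(t_+)\le ie^{-c\eps(1+\xi_i)^2},\qquad n\Psi(t_-)\ge ie^{c\eps(1+\xi_i)^2}.$$
By Chernoff's bounds, the $i$-th largest coordinate lies outside $[t_-,t_+]$ with probability at most $2\exp(-c_\eps i(1+\xi_i)^2)$. As $\xi_i\to\infty$ for fixed $i$, the sum of these bounds tends to $0$ by dominated convergence. The case $i>(n+1)/2$ is symmetric. Thus $\|Y-Y^\#\|_*\ll\eps$ with probability tending to $1$, uniformly in the densities. The first bound supplies uniform integrability, and applying $P$ gives the second. For $Z$, take the $Y_a$ to be standard normal, so that $PY$ has the law of $Z$.
\end{proof}

Call a polynomial on $\R^A$ \emph{admissible} if the squares of its coefficients $t$ sum to at most $1$ and it has one of the shapes
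$$\sum_{a_1,\dots,a_k\text{ distinct}}t_{a_1\dots a_k}x_{a_1}\cdots x_{a_k}\quad(1\le k\le4),\qquad\sum_at_ax_a^2\quad\text{with }\sum_at_a=0 .$$

\begin{lem}\label{ranks}
If $F$ is admissible then $\E|F(Z)-F(Z^\#)|^2\le\eps_n$.
\end{lem}

\begin{proof}
We may suppose $n$ is large. Let $y^1,\dots,y^k\in H$ satisfy $\sum_a|y_a^i|^8\le n$, and let $\pi$ be a uniformly random permutation of $A$. We claim that
\begin{equation}\label{perm}
\E\Big|\sum_{a_1,\dots,a_k\text{ distinct}}t_{a_1\dots a_k}y^1_{\pi(a_1)}\cdots y^k_{\pi(a_k)}\Big|^2\ll1 .
\end{equation}
Consider two tuples involving $k+l$ indices altogether, so that $2l$ indices occur only once. The mean of the product of their monomials is an average over $k+l$ distinct elements of $A$. Remove the distinctness condition by inclusion--exclusion. This gives a bounded number of terms, one for each partition of the indices, each of which is $O(n^{-k-l})$ times a product of one sum over $A$ for each block. Every such sum is at most $n$ in size, by H\"older's inequality. It vanishes if the block consists of a single index that occurs only once. So a nonzero term has at most $k$ blocks, and the mean is $O(n^{-l})$. Each tuple is paired in this way with $O(n^l)$ tuples, and \eqref{perm} follows from $2|tt'|\le t^2+t'^2$.

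Given its set of coordinates, $Z$ is a uniformly random arrangement of them. If $F$ has the first shape, then $F(Z)-F(Z^\#)$ telescopes into $k$ multilinear forms, each with one argument equal to $Z-Z^\#$. If $F$ has the second shape, the difference is a linear form in $P(Z_a^2-(Z_a^\#)^2)_a$. In both cases \eqref{perm} bounds the conditional second moment by $O(\|Z-Z^\#\|_*^2(1+\|Z\|_*)^6)$. Now apply the Cauchy--Schwarz inequality and Lemma \ref{orderstat}.
\end{proof}

\subsection{Hellinger distance, and a Gaussian inequality}
If $W,W'$ have densities $p,p'$ with respect to a common measure, put $h(W,W'):=\|\sqrt p-\sqrt{p'}\|_2$. We recall some standard facts. This is a metric on laws, and is lower semicontinuous under weak convergence. It does not increase when the same independent vector is added to both arguments. We have $\|p-p'\|_1\le2h$, and $h^2$ is at most the relative entropy and at most $\int p^2/p'-1$. Finally, the Cauchy--Schwarz and triangle inequalities give
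\begin{equation}\label{hell}
\begin{aligned}
|\E f(W)-\E f(W')|&\le h(W,W')\big(\|f(W)\|_2+\|f(W')\|_2\big),\\
\|f(W)\|_2&\le\|f(W')\|_2+h(W,W')\sup|f| .
\end{aligned}
\end{equation}

\begin{lem}\label{pisier}
Let $f$ be a smooth real function of finitely many independent centred normal variables of variance $1/2$. If its Hessian has operator norm at most $1/3$ everywhere, then $\E e^f\le\exp(\E f+2\E|\nabla f|^2)$.
\end{lem}

\begin{proof}
With this normalisation, the Maurey--Pisier inequality \cite[Theorem 2.2]{Pi} gives $\E e^{g-\E g}\le\E e^{\pi^2|\nabla g|^2/16}\le\E e^{|\nabla g|^2}$ for smooth integrable $g$. The function $u:=|\nabla f|^2$ satisfies $|\nabla u|^2\le u/2$ and $\E e^u<\infty$. Taking $g=u$ gives $\E e^u\le e^{\E u}(\E e^u)^{1/2}$, so $\E e^u\le e^{2\E u}$. Now take $g=f$.
\end{proof}

\section{All orderings: Proof of Theorem \ref{All}}\label{secAll}

Write $\alpha=\alpha(A)$ and $\eta:=n^2/(NL)$. From \eqref{energy} we have
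\begin{equation}\label{eta}
\eta\ll\alpha,\qquad\eta\ll\sqrt{\alpha/L}.
\end{equation}
Suppose that $\zeta\in\R^A$ has independent centred coordinates with $\sum\E\zeta_a^4\ll n$. The coordinates of $e_\chi$ are at most $2/\sqrt N$ in size, so expanding $\E|\zeta\cdot e_\chi|^4$ gives
\begin{equation}\label{noise}
\E S(P\zeta)\ll\eta .
\end{equation}
In particular $\E S(Z)\ll\eta$. Put
$$\Gamma(z):=\mu\cdot z+\tfrac12z\cdot Rz+Q(z).$$
The main step is the following local limit theorem.

\begin{pro}\label{local}
If $\alpha$ is at most a small absolute constant, then $X$ has a continuous density $p$ on $H$, and for every $x\in H$,
$$\frac{p(x)}{\phi_H(x)}=1+\Gamma(x)+O\Big(\big(\alpha^{3/2}+\alpha^{3/4}\eta^{1/4}\big)e^{\|x\|_*^2/12}\Big).$$
\end{pro}

\begin{proof}
Let $z=x+iy$ with $y\in H$, and let $r:=(NL)^{1/4}$. We use Lemma \ref{bessel} with $v_j=c_j\hat x(\chi_j)$ and $w_j=c_j\hat y(\chi_j)$.

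Suppose first that $|y|\ge r$, and put $T:=|y|/r$. If $\gamma_j>T$ then \eqref{pars} gives $|w_j|^2\ll nr^2/(NL)=\sqrt\eta$, which is small. Apply the third bound of Lemma \ref{bessel} to these $j$, and the first bound to the others. By \eqref{mgf} and \eqref{tail},
\begin{equation}\label{decay}
|\E e^{z\cdot X}|\le\exp\big(\tfrac12|x|^2+\mu\cdot x+\tfrac12x\cdot Rx-cr|y|\big).
\end{equation}
This is integrable in $y$, so $p$ exists. Fourier inversion for the function $t\mapsto e^{x\cdot t}p(t)$, at the point $t=x$, gives
$$\frac{p(x)}{\phi_H(x)}=\int_H\Omega(x+iy)\phi_H(y)\,dy,\qquad\Omega(z):=e^{\mu\cdot z+z\cdot Rz/2}\prod_j\Phi(u_j).$$
Since $n/r^2=\sqrt\eta$ is small, we have
$$\int_{|y|>r}e^{-cr|y|}dy\le e^{-cr^2/2}\Big(\frac{4\sqrt n}{cr}\Big)^{n-1}\le e^{-cr^2/2}\ll\eta^{3/2}.$$
So by \eqref{decay} and Lemma \ref{cumulants}, the range $|y|>r$ contributes $O(\alpha^{3/2}e^{\|x\|_*^2/12})$.

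Next we show that for any fixed $C$ and large $q$,
\begin{equation}\label{expS}
\E e^{CS(Z)}\one_{|Z|\le r}\ll1 .
\end{equation}
By \eqref{pars}, the norm $f:=S^{1/4}$ has Lipschitz constant at most $\lambda:=(n/NL)^{1/4}$. Also $m:=\E f(Z)\ll\eta^{1/4}$. On the ball of radius $r$ we have $f\le\lambda r$, and so
$$S\le8m^4+8\lambda^2r^2(f-m)^2=8m^4+8\sqrt\eta\,(f-m)^2/\lambda^2 .$$
Now \eqref{expS} follows from the Gaussian concentration inequality $\p(|f(Z)-m|>\lambda t)\le2e^{-t^2/2}$, since $\eta\ll L^{-1/2}$.

Let $\mathcal U:=\sum|u_j|^2\ll S(x)+S(y)$. We have
$$\prod_j\Phi(u_j)=1+Q(z)+O\big(\mathcal U^{3/2}e^{CS(y)}\big).$$
Indeed, for $\mathcal U\le1/4$ this follows from the expansion of $\log\Phi$. Otherwise it follows from Lemma \ref{bessel}, which bounds the product by $e^{CS(y)}$. Put $\tau:=1+\|x\|_*^2+\|y\|_*^2$. Then $\mathcal U\ll\alpha\tau^2$, and $\mu\cdot z+\frac12z\cdot Rz\ll\alpha\tau$ by Lemma \ref{cumulants} and polarisation. As $\alpha$ is small, we deduce that
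$$\Omega(z)=1+\Gamma(z)+O\big(\alpha^{3/2}e^{\tau/12+CS(y)}\big).$$
Integrate this against $\phi_H(y)$ over $|y|\le r$. The error term is acceptable, by the Cauchy--Schwarz inequality, \eqref{expS} and Lemma \ref{orderstat}. Since $\p(|Z|>r)\le e^{-cr^2}$, the integral of $1+\Gamma(z)$ may be extended to all of $H$ with an acceptable error. Finally, $\operatorname{tr}R=0$, so \eqref{Qdiff} and \eqref{noise} give
\[
\E\Gamma(x+iZ)=\Gamma(x)+O\big(\alpha^{3/4}\eta^{1/4}\|x\|_*^3+\eta\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{All}]
The first inequality is trivial unless $\alpha$ is small, and by Lemma \ref{reduce} we may assume that $\alpha$ is small for the second as well. Each ordering of $Z$ has probability $1/n!$, and conditioning on it does not change the law of $\|Z\|_*$. So Proposition \ref{local} and Lemma \ref{orderstat} give
\begin{equation}\label{expansion}
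n!\,\delta(q;a_1,\dots,a_n)=1+\E\big(\Gamma(Z)\mid Z_{a_1}>\dots>Z_{a_n}\big)+O\big(\alpha^{3/2}+\alpha^{3/4}\eta^{1/4}\big).
\end{equation}
By Lemma \ref{cumulants} and \eqref{Qdiff}, for $x,y\in H$ we have
\begin{equation}\label{lip}
\Gamma(x)-\Gamma(y)\ll\alpha(1+\|x\|_*+\|y\|_*)^3\|x-y\|_* .
\end{equation}
Taking $y=0$ shows that \eqref{expansion} is $1+O(\alpha)$. Thus $D_\infty(A)\ll\alpha$.

For the other inequality we may suppose that $n$ is large, again by Lemma \ref{reduce}. The law of $(\|Z\|_*,\|Z-Z^\#\|_*)$ is unaffected by the conditioning. So by \eqref{lip} and Lemma \ref{orderstat} we may replace $\Gamma(Z)$ by $\Gamma(Z^\#)$ in \eqref{expansion}, at a cost $O(\eps_n\alpha)$. Using \eqref{eta}, we find that every $y$ with distinct coordinates satisfies
$$\Gamma(y^\#)\ll\mathcal E:=D_\infty(A)+\eps_n\alpha+\alpha^{3/2}+\alpha^{7/8}L^{-1/8}.$$
Another use of \eqref{lip} shows that $\E\Gamma(PY)\ll\mathcal E$ for every $Y$ as in Lemma \ref{orderstat}.

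Fix $x\in H$ with $\|x\|_*\le1$. Let $f_a(t):=\pi^{-1/2}e^{-(t-x_a)^2}$, and let $\overline f$ be the average of the $f_a$. Since $(t-x_a)^2\ge t^2/2-x_a^2$, we have $\overline f\le2\sqrt2\,\phi$. Hence for $0\le\theta\le1/3$ the functions $\phi+\theta(f_a-\overline f)$ are probability densities with average $\phi$. Let the $Y_a$ be independent with these densities. Then
$$\E Y_a=\theta x_a,\qquad\E Y_a^2=1+\theta\big(x_a^2-|x|^2/n\big).$$
Apply \eqref{Qdiff} and \eqref{noise} with $\zeta=Y-\theta x$, and recall that $\operatorname{tr}R=0$. We obtain
$$\E\Gamma(PY)=\theta\Big(\mu\cdot x+\frac12\sum_aR_{aa}x_a^2\Big)+\frac{\theta^2}2\sum_{a\ne b}R_{ab}x_ax_b+\theta^4Q(x)+O(\alpha^{3/4}\eta^{1/4}).$$
The polynomial in $\theta$ on the right is $O(\mathcal E)$ on $[0,1/3]$, so each of its coefficients is $O(\mathcal E)$. Replacing $x$ by $-x$ separates the two parts of the first coefficient. Thus $\mu\cdot x$, $x\cdot Rx$ and $Q(x)$ are all $O(\mathcal E)$, and Lemma \ref{cumulants} gives $\alpha\ll\mathcal E$. For $n$ large and $\alpha$ small this implies $\alpha\ll D_\infty(A)+1/L$.
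\end{proof}

\section{Almost all orderings: Proof of Theorem \ref{AlmostAll}}\label{secAlmost}

\subsection{Normal approximation in Hellinger distance}
Let $X'$ be a Gaussian vector with the same mean and covariance as $X$.

\begin{pro}\label{clt}
We have $h(X,X')\ll\beta_4$.
\end{pro}

By the Cauchy--Schwarz inequality, the equation $ab/cd=g$ has at most $E(A)$ solutions in $A$ for each $g$. So if $k(g)=\sum_\chi k_\chi\chi(g)$, then
\begin{equation}\label{tensor}
\sum_{a,b,c,d\in A}\big|N^{-2}k(ab/cd)\big|^2\le\frac{E(A)}{N^4}\sum_g|k(g)|^2\le\frac{E(A)}{N^2}\max_\chi|k_\chi|^2 .
\end{equation}
We use this to replace one block of zeros.

\begin{lem}\label{block}
Let $\eps_0$ be a small absolute constant. Let $d_j$ be real numbers, finitely many of them nonzero, with $d_j^2\le\kappa\le1$ and $\sum_{\chi_j=\chi}d_j^2\le\eps_0$ for every $\chi$. Let $W$ be the sum of $\sum_j2d_j\re(U_je_{\chi_j})$ and an independent centred Gaussian vector in $H$, chosen so that $W$ has covariance $I$. Then $h(W,Z)\ll\kappa\sqrt{E(A)}/N$.
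\end{lem}

\begin{proof}
We may assume that $\kappa\sqrt{E(A)}/N\le1$. In orthonormal coordinates on $H$, the Hermite polynomials $\mathrm{He}_\nu$ satisfy
$$\Pi(z):=\prod_j\Phi\big(d_j^2\hat z(\chi_j)\hat z(\overline{\chi_j})\big)=\E e^{z\cdot W-z\cdot z/2}=\sum_\nu\E\mathrm{He}_\nu(W)\frac{z^\nu}{\nu!}.$$
Now let $z=(Z_1+iZ_2)/\sqrt2$, with $Z_1,Z_2$ independent copies of $Z$. The monomials $z^\nu$ are orthogonal, with $\E|z^\nu|^2=\nu!$. So $\E|\Pi(z)|^2=\sum_\nu(\E\mathrm{He}_\nu(W))^2/\nu!$. If this is finite, it is the squared norm of $\ell:=\sum_\nu\E\mathrm{He}_\nu(W)\,\mathrm{He}_\nu/\nu!$ in $L^2(\phi_H)$, and comparing Laplace transforms shows that $\ell\phi_H$ is the density of $W$. Hence
\begin{equation}\label{chisq}
h(W,Z)^2\le\E|\Pi(z)|^2-1 .
\end{equation}

Fix a smooth radial function $\omega:\C^2\to[0,1]$ that equals $1$ for $|w|\le1/2$ and $0$ for $|w|\ge1$. Put
$$\lambda(w):=\omega(w)\log|\Phi(w_1w_2)|+(1-\omega(w))|w|^2,\qquad\lambda_4(w):=-\tfrac14\re\big((w_1w_2)^2\big).$$
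Since $|\Phi(u)|\le e^{2|u|}$, we have $\log|\Phi(w_1w_2)|\le\lambda(w)$ everywhere. The second derivatives of $\lambda$ are bounded, and $\nabla(\lambda-\lambda_4)\ll|w|^5$ everywhere. Also $\log|\Phi|$ is harmonic for $|u|\le1/2$, so the mean of $\lambda(e^{i\theta}w)$ over $\theta$ is $(1-\omega(w))|w|^2\ll|w|^{10}$.

Let $w_\chi:=(\hat z(\chi),\hat z(\overline\chi))$, so that $\sum_\chi|w_\chi|^2=2|z|^2$ and $\E|w_\chi|^{10}\ll(n/N)^5$. Put $f(z):=2\sum_j\lambda(d_jw_{\chi_j})$, and define $f_4$ in the same way from $\lambda_4$. Then $|\Pi|^2\le e^f$, and the Hessian of $f$ has operator norm $O(\eps_0)$. The law of $z$ is invariant under multiplication by $e^{i\theta}$, so the properties of $\lambda$ and \eqref{energy} give
$$|\E f|+\E|\nabla(f-f_4)|^2\ll\sum_\chi\Big(\sum_{\chi_j=\chi}d_j^{10}+\Big(\sum_{\chi_j=\chi}d_j^6\Big)^2\Big)\E|w_\chi|^{10}\ll\frac{\kappa^4n^5}{N^4}\le\frac{\kappa^2E(A)}{N^2}.$$
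Next, $-2f_4$ is the real part of the holomorphic form $N^{-2}\sum k(ab/cd)z_az_bz_cz_d$, where $k(g)=\sum_jd_j^4\chi_j(g)$. Symmetrising the coefficients and restricting to $H$ do not increase their Hilbert--Schmidt norm. So the orthogonality of monomials and \eqref{tensor} give $\E|\nabla f_4|^2\ll\kappa^2E(A)/N^2$. Lemma \ref{pisier} now shows that $\E|\Pi(z)|^2\le\exp(C\kappa^2E(A)/N^2)$, and the result follows from \eqref{chisq}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{clt}]
We may assume $\beta_4\le1$. For $T=1,2,4,\dots$ consider the indices with $T/2<\gamma_j\le T$, or $0<\gamma_j\le1$ when $T=1$. Split them into $J$ blocks, sharing out the zeros of each character as evenly as possible; here $J$ is a large absolute constant. List all the blocks in order of increasing $T$. Let $X^{(k)}$ be obtained from $X$ by replacing the contribution of each block after the $k$-th by an independent centred Gaussian vector with the same covariance. Then $X^{(0)}$ has the law of $X'$, and $X^{(k)}\to X$ in distribution.

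Suppose the $k$-th block belongs to $T$. By \eqref{tail}, the Gaussian part common to $X^{(k)}$ and $X^{(k-1)}$ has covariance at least $\tau I$, with $\tau\asymp\log(qT)/(LT)$. For $j$ in the block put $d_j:=c_j/\sqrt\tau$. Then $d_j^2\ll1/(T\log(qT))$, and Lemma \ref{zeros} gives $\sum_{\chi_j=\chi}d_j^2\ll1/J+1/L$. So Lemma \ref{block} applies. In law, $X^{(k)}$ and $X^{(k-1)}$ are obtained by adding the same independent vector to $\sqrt\tau W$ and $\sqrt\tau Z$. Therefore
$$h(X^{(k)},X^{(k-1)})\ll\frac{\sqrt{E(A)}}{TLN}=\frac{\beta_4}T .$$
Summing over the blocks and using lower semicontinuity completes the proof.
\end{proof}

Write $\beta=\beta(A)$, and suppose it is small. The relative entropy of $X'$ with respect to $Z$ is $\frac12(|\mu|^2+\operatorname{tr}R-\log\det(I+R))$. Hence
\begin{equation}\label{hXZ}
h(X',Z)\ll\beta_1+\beta_2,\qquad h(X,Z)\ll\beta .
\end{equation}
Now $D_1(A)$ is the $\ell^1$ distance between the laws of the orderings of $X$ and $Z$, so $D_1(A)\le2h(X,Z)\ll\beta$. Since $D_1(A)\le2$ always, this proves the first inequality of Theorem \ref{AlmostAll}.

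\subsection{The lower bound}
By Lemma \ref{reduce} we may assume that $n$ is large and $\beta$ is small. By \eqref{mgf}, the third cumulants of $X$ vanish, and its fourth cumulant tensor is $K=P^{\otimes4}K^0$, where
$$K^0_{abcd}:=-\frac8{N^2}\big(k(ab/cd)+k(ac/bd)+k(ad/bc)\big),\qquad k(g):=\sum_\chi\kappa_\chi\chi(g).$$
Lemma \ref{zeros} and \eqref{tensor} give
\begin{equation}\label{kfacts}
k(1)\asymp N/L,\qquad\sum_gk(g)^2\ll(N/L)^2,\qquad\|K\|_{\HS}\le\|K^0\|_{\HS}\ll\beta_4 .
\end{equation}

\begin{lem}\label{fourth}
If $F$ is admissible and $W$ is one of $X$, $X'$, $Z$, then $\E F(W)^4\ll1$.
\end{lem}

\begin{proof}
We iterate a Poincar\'e inequality, which is a standard device (compare \cite{AW}). For polynomials $f$ we have $\var f(W)\ll\E|\nabla f(W)|^2$. This is classical for $X'$ and $Z$. For $X$, the Poincar\'e inequality on a product of circles bounds the variance by $4\E\sum_jc_j^2|e_{\chi_j}\cdot\nabla f(X)|^2$, and we apply Lemma \ref{zeros} and \eqref{pars}.

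If $f$ is vector valued, we apply this to its components and to $|f|^2$, obtaining $\|f(W)\|_4\ll|\E f(W)|+\|\nabla f(W)\|_4$. It follows that
$$\|F(W)\|_4\ll\sum_{l=0}^4\|\E\nabla^lF(W)\|_{\HS}.$$
The mean of $W$, the off-diagonal part of its covariance matrix ($P+R$ or $P$), and its fourth cumulant tensor all have Hilbert--Schmidt norm $O(1)$. Expressing moments through cumulants, the same holds for the array of moments $\E W_{a_1}\cdots W_{a_m}$ with $m\le4$ distinct indices. If $F$ has the first admissible shape, then $\E\nabla^lF(W)$ is a bounded sum of contractions of its coefficients with such an array, and so has norm $O(1)$. For the second shape the bounds are immediate from $\sum t_a=0$.
\end{proof}

Let $J\ge1$ be a parameter. We claim that for admissible $F$,
\begin{equation}\label{test}
\E F(X)-\E F(Z)\ll\mathcal E:=JD_1(A)+\beta\big(\eps_n+1/J+J\beta\big).
\end{equation}
Let $F_J:=\max\{-J,\min\{J,F\}\}$, and decompose
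$$F(x)=F_J(x^\#)+\big(F(x)-F_J(x)\big)+\big(F_J(x)-F_J(x^\#)\big).$$
The first term depends only on the ordering, so it contributes at most $JD_1(A)$. By Lemma \ref{fourth}, the second has $L^2$ norm $O(1/J)$ at both $X$ and $Z$. By Lemma \ref{ranks} the third has $L^2$ norm at most $\eps_n$ at $Z$, and hence $O(\eps_n+J\beta)$ at $X$ by \eqref{hell} and \eqref{hXZ}. Now \eqref{test} follows from the first line of \eqref{hell}.

If $\mu\ne0$, taking $F(x)=\mu\cdot x/|\mu|$ gives $|\mu|\ll\mathcal E$. If $R\ne0$, then $x\cdot Rx/\|R\|_{\HS}$ is a sum of two admissible polynomials, because $\operatorname{tr}R=0$. Its means at $X$ and $Z$ differ by $\|R\|_{\HS}+O(|\mu|^2)$. We conclude that $\beta_1+\beta_2\ll\mathcal E$.

It remains to treat $\beta_4$, and we may assume that $\beta_4\ge1/L$. Then $E(A)\ge N^2$, whereas $n^2\le N^{3/2}L$ by \eqref{energy}. Thus $\rho n^2=o(E(A))$. Let $t_{abcd}:=E(A)^{-1/2}$ if $a,b,c,d$ are distinct and $ab=cd$, and $t_{abcd}:=0$ otherwise. Let $F$ be the admissible polynomial with these coefficients. Then $\langle t,K\rangle=\E F(X)-\E F(X')$. By \eqref{test}, \eqref{hell}, \eqref{hXZ} and Lemma \ref{fourth},
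$$\langle t,K\rangle\ll\mathcal E+h(X',Z)\ll\mathcal E .$$
Any three indices of a nonzero entry of $t$ determine the fourth. Hence $\|t-P^{\otimes4}t\|_{\HS}\le4/\sqrt n$, and so $\langle t,K\rangle=\langle t,K^0\rangle+O(\beta_4/\sqrt n)$.

Only $O(n^2)$ solutions of $ab=cd$ have a repeated entry. So the term $k(ab/cd)=k(1)$ contributes an amount of size $\asymp\beta_4$ to $\langle t,K^0\rangle$. For the next term, note that $ab=cd$ implies $ac/bd=(a/d)^2$. Let $r(g)\le n$ be the number of pairs in $A$ with ratio $g$, so that $\sum r(g)^2=E(A)$. Then \eqref{kfacts} gives
$$\sum_{ab=cd}|k(ac/bd)|=\sum_gr(g)^2|k(g^2)|\le\big(n^2E(A)\big)^{1/2}\Big(\rho\sum_gk(g)^2\Big)^{1/2}=o\big(E(A)k(1)\big).$$
The term $k(ad/bc)$ is treated in the same way. Hence $|\langle t,K\rangle|\gg\beta_4$ for large $n$.

In all cases we have shown that $\beta\ll\mathcal E+1/L$. Choose $J$ to be a large constant, and then take $n$ large and $\beta$ small in terms of $J$. This gives $\beta\ll D_1(A)+1/L$, and completes the proof of Theorem \ref{AlmostAll}. \qed

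\section{Typical races: Proof of Theorem \ref{Typical}}\label{secTypical}

We begin with three observations. First, let $B_A$ be the matrix with entries $B(a/b)$ off the diagonal and $0$ on it. Then
\begin{equation}\label{MB}
M_A=PB_AP+\overline BP .
\end{equation}

Secondly, call a solution of $ab=cd$ \emph{proper} if it involves at least three distinct classes. In any other solution the variables are equal in pairs. So the improper solutions contribute $O(n^2/(NL))$ to $\alpha_4$.

Thirdly, let $F$ be a nonnegative function on $G\setminus\{1\}$ with $F(g)=F(g^{-1})$. For our random set $A$,
\begin{equation}\label{sample}
\E\sum_{a\ne b}F(a/b)\asymp\frac{n^2}N\sum_gF(g),\qquad\var\sum_{a\ne b}F(a/b)\ll\frac{n^2}N\sum_gF(g)^2 .
\end{equation}
Indeed, $a_1/a_2$ is uniform on $G\setminus\{1\}$. If $F(a_1/a_2)$ has variance $v$, then its covariances with $F(a_1/a_3)$ and $F(a_3/a_4)$ are $-v/(N-2)$ and $2v/((N-2)(N-3))$.

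\begin{proof}[Proof of part (1)]
Suppose $n=o(\sqrt{N/L})$. Since $\E s\le n/\rho$, we have $\E\alpha_1\le n/\sqrt N$. By \eqref{MB} we have $\alpha_2\ll N^{-1}\sum_{a\ne b}|B(a/b)|$, so $\E\alpha_2\ll n^2L/N$ by Lemma \ref{cov}. In a proper solution some class occurs only once, and is determined by the others. So the expected number of proper solutions is $O(n^4/N)$, and $\E\alpha_4\ll n^2/(NL)+n^4L/N^2$. Thus $\E\alpha(A)\to0$, and Theorem \ref{All} applies.

For the converse, by \eqref{mono} it is enough to take $n=\lceil\eps\sqrt{N/L}\rceil$ with $\eps>0$ fixed, and to show that $\alpha_2\gg\eps^2$ with probability tending to $1$. Let
$$F(g):=\sum_{p\le q^{1/20},\ p\nmid q}\frac{\log p}p\big(\one_{g=p}+\one_{g=p^{-1}}\big).$$
Then $F\le\Delta$, $\sum F(g)\asymp L$ and $\sum F(g)^2\ll1$. Let $U$ be the set of $a\in A$ with $F(a/b)\ne0$ for some $b\in A$, so that $\E|U|\ll q^{1/20}$. By \eqref{sample}, with probability tending to $1$ we have $\sum_{a\ne b}F(a/b)\gg\eps^2$ and $|U|\le q^{1/10}$. By \eqref{MB} and Lemma \ref{cov}, the entries of $M_A-B_A$ are $O(NL/n)$. Therefore
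$$\one_U\cdot M_A\one_U\le-N\sum_{a\ne b}F(a/b)+O\big(|U|^2(L^2+NL/n)\big)\le-c\eps^2N .$$
Since $\|\one_U\|_*^2\ll1/L$, we obtain $\alpha_2\gg\eps^2$.
\end{proof}

\begin{proof}[Proof of part (2)]
The nonnegative random variable $n!\,\delta(q;a_1,\dots,a_n)$ has mean $1$, and its mean distance from $1$ is $\E D_1(A)$. So it tends to $1$ in probability if and only if $\E D_1(A)\to0$.

If $n\ll\sqrt NL$ then $\beta_1\to0$, and also $\beta_4\to0$ because $E(A)\le n^3$. Moreover $\|M_A\|_{\HS}\le\|B_A\|_{\HS}$, since $M_A$ is the traceless part of $PB_AP$ on $H$. By Lemma \ref{cov}, \eqref{Bsize} and \eqref{sample},
$$\E\|B_A\|_{\HS}^2\asymp n^2N\sigma_q^2,\qquad\var\|B_A\|_{\HS}^2\ll n^2N^3\sigma_q^2 .$$
If $n=o(\sqrt NL/\sigma_q)$ then $\E\beta_2^2\to0$, and Theorem \ref{AlmostAll} gives $\E D_1(A)\to0$.

For the converse, by \eqref{mono} we may take $n=\lceil\eps\sqrt NL/\sigma_q\rceil$. Chebyshev's inequality shows that $\|B_A\|_{\HS}\gg\eps NL$ with probability tending to $1$. On the other hand, \eqref{MB} gives $\|M_A-B_A\|_{\HS}^2\ll|B_A\one_A|^2/n$. The mean of the right side is
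$$\E\Big(\sum_{i=2}^nB(a_1/a_i)\Big)^2\ll nN\sigma_q^2+n^2L^2=o(N^2L^2).$$
So $\beta_2\gg\eps$ with probability tending to $1$, and Theorem \ref{AlmostAll} shows that $\E D_1(A)\not\to0$.
\end{proof}

\section{The largest fair races: Proof of Theorem \ref{Largest}}\label{secLargest}

In a fair sequence of races $\alpha_4\to0$, by Theorem \ref{All}. Then \eqref{energy} gives $n^4=o(N^2L)$, which is \eqref{maxsize}.

Now let $q$ be prime and $\sqrt q\le n\le\sqrt qL^{1/4}$. We shall find a set $A$ of $n$ squares such that
\begin{equation}\label{goal}
\alpha_2\ll\frac{\log L}{\sqrt L},\qquad\alpha_4\ll\frac{n^4}{N^2L}.
\end{equation}
Since $\alpha_1=0$, the converse then follows from Theorem \ref{All}, together with \eqref{mono} for smaller $n$.

For $\chi\ne\chi_0$ we have $b(\chi)=C_q-\chi(-1)\log2+2\re\frac{L'}L(1,\chi)$, with $C_q$ independent of $\chi$ (see \cite[Lemma 3.1]{La2}). Put $y:=\sqrt qL^6$. The GRH bound $\sum_{m\le t}\Lambda(m)\chi(m)\ll\sqrt t\log^2(qt)$ and partial summation give
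$$2\re\frac{L'}L(1,\chi)=-\sum_{m\le y}\frac{\Lambda(m)}m\big(\chi(m)+\overline\chi(m)\big)+r_\chi,\qquad r_\chi\ll\frac{L^2}{\sqrt y}.$$
So for $g\ne1$, up to an additive constant that does not affect $M_A$, the covariance $B(g)$ equals
$$-N\one_{g=-1}\log2-N\Delta_1(g)-N\Delta_2(g)+w(g),\qquad w(g):=\sum_{\chi\ne\chi_0}r_\chi\chi(g).$$
Here $\Delta_1$ and $\Delta_2$ are the parts of $\sum_m\frac{\Lambda(m)}m(\one_{g=m}+\one_{g=m^{-1}})$ with $m\le\sqrt q/L$ and $\sqrt q/L<m\le y$ respectively.

Form a random set $A_0$ by including each square independently with probability $\theta:=8n/N$, so that $\E|A_0|=4n$. Let $W$ be the matrix $(\one_{a\ne b}w(a/b))$ indexed by the squares. Its operator norm is $\nu\ll NL^2/\sqrt y$. Rudelson and Vershynin \cite[Theorem 1.5]{RV} proved that for a symmetric matrix with zero diagonal, the random principal submatrix $W_{A_0}$ satisfies
$$\E\|W_{A_0}\|_{\infty\to1}\ll\theta^2\|W\|_{\infty\to1}+\theta^{3/2}\|W\|_{\mathrm{col}},$$
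where $\|\cdot\|_{\infty\to1}$ is the operator norm from $\ell^\infty$ to $\ell^1$, and $\|W\|_{\mathrm{col}}$ is the sum of the Euclidean lengths of the columns. Both norms on the right are at most $N\nu$. Hence
\begin{equation}\label{cut}
\E\|W_{A_0}\|_{\infty\to1}\ll\theta^{3/2}N\nu\ll NL^{-5/8}.
\end{equation}

Call $a\in A_0$ \emph{good} if the following three conditions hold, where $C$ is a large constant.
\begin{enumerate}
\item No $b\in A_0$ has $b=-a$ or $\Delta_1(a/b)\ne0$.
\item We have $\sum_{b\in A_0}\Delta_2(a/b)\le C\theta\log L$.
\item The class $a$ occurs in at most $Cn^3/N$ proper solutions in $A_0$.
\end{enumerate}
Given that $a\in A_0$, the first condition fails with probability $O(\theta\sqrt q/L)=o(1)$. The sum in the second has mean $O(\theta\log L)$, by Mertens' estimate. The count in the third has mean $O(\theta^3N^2+\theta^2N)=O(n^3/N)$. So for large $C$, Markov's inequality shows that $a$ is good with conditional probability at least $99/100$. With positive probability, therefore, $A_0$ has at least $3n$ elements, at most $n$ of them are not good, and $\|W_{A_0}\|_{\infty\to1}$ is at most ten times its mean. Fix such an $A_0$, and let $A$ consist of $n$ of its good elements.

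Let $\|x\|_*\le2$. By conditions (1) and (2), the inequality $2|x_ax_b|\le x_a^2+x_b^2$, and \eqref{cut}, the modified covariances satisfy
$$\Big|\sum_{a\ne b}B(a/b)x_ax_b\Big|\ll N\theta(\log L)|x|^2+NL^{-5/8}\max_ax_a^2\ll n^2\log L+NL^{3/8}.$$
Taking $x$ constant shows that $\overline B|x|^2$ obeys the same bound. By \eqref{MB}, this proves the first estimate in \eqref{goal}. Finally, $4|x_ax_bx_cx_d|\le x_a^4+x_b^4+x_c^4+x_d^4$, so condition (3) gives
$$\sum_{ab=cd}|x_ax_bx_cx_d|\ll|x|^4+\frac{n^3}N\sum_ax_a^4\ll\frac{n^4}N .$$
This proves the second estimate in \eqref{goal}, and Theorem \ref{Largest} follows. \qed

\end{document}
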